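\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\scal}[2]{\left\langle{#1}\mid{#2}\right\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\emp}{\varnothing}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\RP}{\left[0,+\infty\right[}
\newcommand{\RPP}{\left]0,+\infty\right[}
\newcommand{\zeroun}{\left]0,1\right[}
\newcommand{\zeroeta}{\left]0,\eta\right[}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\overline{x}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumii}{\textup{(\alph{enumii})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
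\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Convergence of under-relaxed cycles of nonexpansive
operators via a first integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baillon, Combettes, and Cominetti proved that, under a stability
condition, the limit cycles of an under-relaxed periodic iteration of
nonexpansive operators tend to the strong limit of the flow of the
average operator as the relaxation parameter vanishes. We give a short
proof which requires no approximation theorem for the trajectories. It
consists in checking that one real-valued function has derivative zero
along the flow. The only estimate involved also yields their two other
convergence theorems for nonexpansive operators.
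\end{abstract}

\section{Introduction}

When nonexpansive operators are applied in turn with small steps, their
combined effect is close to that of their average. Whether this
closeness survives infinitely many iterations is a more delicate
question. We study it in the setting of \cite{BCC}.

\begin{assumption}
\label{h:1}
Let $D$ be a nonempty closed convex set in a real Hilbert space $\HH$,
let $I=\{1,\ldots,m\}$ with $m\geq 2$, and let $T_i\colon D\to D$ be
nonexpansive for every $i\in I$. Indices are extended periodically by
$T_{n+m}=T_n$, and we write
\begin{equation}
\begin{cases}
T=\dfrac1m\displaystyle\sum_{i\in I}T_i,\qquad A=\Id-T,\qquad
A_n=\Id-T_n\\[4mm]
(\forall\eps\in\zeroun)\;\;
R^\eps=(\Id-\eps A_m)\circ\cdots\circ(\Id-\eps A_1).
\end{cases}
\end{equation}
\end{assumption}

The under-relaxed periodic iteration started at $y_0\in D$ is
\begin{equation}
\label{e:iter}
y_0^\eps=y_0\quad\text{and}\quad(\forall n\geq 1)\quad
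y_n^\eps=y_{n-1}^\eps-\eps A_ny_{n-1}^\eps,
\end{equation}
so that $y_{km}^\eps=(R^\eps)^ky_0$. Its cycles are the solutions
$(x_i^\eps)_{i\in I}\in D^m$ to
\begin{equation}
\label{e:cycle}
(\forall i\in I)\quad x_i^\eps=x_{i-1}^\eps-\eps A_ix_{i-1}^\eps,
\quad\text{where}\quad x_0^\eps=x_m^\eps,
\end{equation}
and they are parametrized by their last point $x_m^\eps\in\Fix R^\eps$.

If $D=\HH$ and each $T_i$ is the projector onto a nonempty closed convex
set $C_i$, then $A$ is the gradient of the convex function
$\Phi=\sum_{i\in I}d_{C_i}^2/(2m)$. In this case De Pierro \cite{DeP}
conjectured that the limit cycles of \eqref{e:iter} collapse to a
minimizer of $\Phi$ as $\eps\to 0$. This is true for affine subspaces of
Euclidean spaces \cite{CEG} and for translates of regular families of
subspaces \cite{BE}. It fails for some triples of compact convex sets in
$\RR^3$, as shown by Cominetti, Roshchina, and Williamson \cite{CRW}.
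A survey is given in \cite{CZ}.

Positive results for general nonexpansive operators are due to Baillon,
Combettes, and Cominetti \cite{BCC}, who had the idea of bringing in the
Cauchy problem
\begin{equation}
\label{e:flow}
\begin{cases}
x'(t)=-Ax(t)\;\;\text{on}\;\RPP\\
x(0)=y_0
\end{cases}
\end{equation}
and the stability condition
\begin{equation}
\label{e:stab}
(\forall z\in\Fix T)\quad\lim_{\eps\to 0}d_{\Fix R^\eps}(z)=0.
\end{equation}
Their main theorem \cite[Theorem~3.4]{BCC}\footnote{We follow the
numbering of the arXiv version of \cite{BCC}. In \cite{CZ,CRW} this
result is cited as Theorem~3.3.} states that, if \eqref{e:stab} holds
and $x(t)$ converges strongly to $\ox$, then so do the limit cycles of
\eqref{e:iter}. Their proof, the only one we know of, expands $R^\eps$
in $\eps$, interpolates the iterates, shows that the interpolant solves
a perturbation of \eqref{e:flow}, and integrates a differential
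inequality to obtain uniform convergence on bounded intervals. A Fej\'er
monotonicity argument then controls the remaining iterates.

The proof given here works with the map $Q^\eps$ which sends a starting
point to the last point of its limit cycle. This map is nonexpansive,
and its value does not change when $R^\eps$ is applied to its argument.
As $\eps\to 0$, invariance under $R^\eps$ becomes the vanishing of a
derivative in the direction $-A$. We thus obtain a first integral of
\eqref{e:flow}, and the theorem follows by comparing its values at $t=0$
and as $t\to+\infty$.

Section~\ref{s2} contains the one estimate we need, and derives from it
the theorem on arbitrary bounded families of cycles
\cite[Theorem~2.8]{BCC}. Section~\ref{s3} treats the main theorem and
then the locally strongly monotone case \cite[Theorem~3.7]{BCC}. The
complete proof of the main theorem consists of Lemma~\ref{l:1},
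Proposition~\ref{p:1}, and Theorem~\ref{t:main}. No result of \cite{BCC}
is used.

\medskip
\noindent
{\bfseries Notation.}
We write $\scal{\cdot}{\cdot}$ for the scalar product, $\to$ for strong
convergence, $\weakly$ for weak convergence, $d_C$ for the distance to a
set $C$, and $B(x;\delta)$ for a closed ball. The operators $A$ and
$A_n$ are monotone and $2$-Lipschitz. In particular, the function
\begin{equation}
\mu\colon D\to\RP\colon u\mapsto\max_{i\in I}\|A_iu\|
\end{equation}
is bounded on bounded sets.

\section{Convergence of bounded families of cycles}
\label{s2}

The second standing hypothesis of \cite{BCC} is that cycles can be found
in a fixed ball.

\begin{assumption}
\label{h:2}
There exist $\eta\in\left]0,1\right]$ and a bounded family
$(z^\eps)_{\eps\in\zeroeta}$ such that $z^\eps\in\Fix R^\eps$ for every
$\eps\in\zeroeta$.
\end{assumption}

Our estimate is obtained by freezing all the operators at the starting
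point, a device familiar from the analysis of incremental gradient
methods \cite{Ber}. For $k=1$ it is a variant of \cite[Lemma~3.1]{BCC}.

\begin{lemma}
\label{l:1}
Under Assumption~\ref{h:1}, let $y_0\in D$ and $\eps\in\zeroun$. Then
the iterates \eqref{e:iter} satisfy
\begin{equation}
\label{e:first}
(\forall n\in\NN)\quad\|y_n^\eps-y_0\|\leq n\eps\,\mu(y_0)
\end{equation}
and
\begin{equation}
\label{e:second}
(\forall k\in\NN)\quad
\|(R^\eps)^ky_0-y_0+km\eps Ay_0\|\leq(km\eps)^2\mu(y_0).
\end{equation}
\end{lemma}
\begin{proof}
The operator $\Id-\eps A_n=(1-\eps)\Id+\eps T_n\colon D\to D$ is
nonexpansive and moves $y_0$ by at most $\eps\mu(y_0)$. Hence
$\|y_n^\eps-y_0\|\leq\|y_{n-1}^\eps-y_0\|+\eps\mu(y_0)$, which gives
\eqref{e:first}. For $n=km$ we have $nAy_0=\sum_{j=1}^nA_jy_0$, and
therefore
\[
\|y_n^\eps-y_0+n\eps Ay_0\|
=\eps\bigg\|\sum_{j=1}^n\big(A_jy_0-A_jy_{j-1}^\eps\big)\bigg\|
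\leq 2\eps^2\mu(y_0)\sum_{j=1}^n(j-1)\leq(n\eps)^2\mu(y_0).\qedhere
\]
\end{proof}

Applying the lemma to a cycle gives \cite[Theorem~2.8]{BCC}. Once
\eqref{e:rate} below is known, the proof ends as in \cite{BCC}, with the
classical argument of Opial \cite{Opi}. It uses the demiclosedness
principle \cite[Corollary~4.18]{BC}: if a sequence in $D$ satisfies
$u_n\weakly u$ and $Au_n\to 0$, then $u\in\Fix T$.

\begin{theorem}
\label{t:1}
Under Assumptions~\ref{h:1} and \ref{h:2}, let
$(x_1^\eps,\ldots,x_m^\eps)_{\eps\in\zeroeta}$ be solutions to
\eqref{e:cycle} such that $(x_m^\eps)_{\eps\in\zeroeta}$ is bounded, for
instance those with $x_m^\eps=z^\eps$.
\begin{enumerate}
\item
There exists $\gamma\in\RP$ such that
\begin{equation}
\label{e:rate}
(\forall\eps\in\zeroeta)\quad
\max_{i\in I}\|x_i^\eps-x_m^\eps\|\leq\gamma\eps
\quad\text{and}\quad\|Ax_m^\eps\|\leq\gamma\eps.
\end{equation}
In particular, the family of cycles is bounded and $(\forall i\in I)$
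$x_i^\eps-x_{i-1}^\eps\to 0$ as $\eps\to 0$.
\item
$\Fix T\neq\emp$, and every weak sequential cluster point of the cycles
as $\eps\to 0$ equals $(u,\ldots,u)$ for some $u\in\Fix T$.
\item
Assume one of the following.
\begin{enumerate}
\item
$\lim_{\eps\to 0}\scal{x_m^\eps}{u-v}$ exists for all $u$ and $v$ in
$\Fix T$.
\item
$\lim_{\eps\to 0}\|x_m^\eps-u\|$ exists for all $u\in\Fix T$.
\item
$T$ has only one fixed point.
\end{enumerate}
Then there is $\ox\in\Fix T$ such that $(\forall i\in I)$
$x_i^\eps\weakly\ox$ as $\eps\to 0$.
\item
The convergence in \textup{(iii)} is strong if $A$ is demiregular on
$\Fix T$, that is, if every sequence in $D$ such that
$u_n\weakly u\in\Fix T$ and $Au_n\to 0$ converges strongly.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Apply Lemma~\ref{l:1} to $y_0=x_m^\eps=R^\eps x_m^\eps$ with
$n\in I$ and $k=1$, and take $\gamma=m\sup_\eps\mu(x_m^\eps)$.

(ii): Cluster points exist by boundedness. They have the stated form by
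\eqref{e:rate} and demiclosedness.

(iii): Condition (c) implies (a), and so does (b), as one sees by
expanding $\|x_m^\eps-v\|^2-\|x_m^\eps-u\|^2$. Under (a), two cluster
points $(u,\ldots,u)$ and $(v,\ldots,v)$ satisfy
$\scal{u}{u-v}=\scal{v}{u-v}$. Hence $u=v$, and the bounded family
converges weakly.

(iv): In view of \eqref{e:rate}, it suffices to apply demiregularity to
$u_n=x_m^{\eps_n}$, for any $\eps_n\to 0$.
\end{proof}

\section{Convergence of limit cycles with a fixed starting point}
\label{s3}

Two textbook facts define the objects studied in this section. First, if
$\eps\in\zeroun$ and $\Fix R^\eps\neq\emp$, then for every $y_0\in D$
the sequence $(y_{km+1}^\eps,\ldots,y_{km+m}^\eps)_{k\in\NN}$ converges
weakly to a solution to \eqref{e:cycle} \cite[Theorem~5.22]{BC}. We call
this solution the \emph{limit cycle of $y_0$}. Second, for every
$y_0\in D$, \eqref{e:flow} has a unique continuous solution
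$x\colon\RP\to D$ which is of class $C^1$ on $\RPP$
\cite[Theorem~I.1.4]{Bre}.

\subsection{Limit cycles and first integrals of the flow}

For $\eps\in\zeroeta$ and $u\in D$, let $Q^\eps u$ be the weak limit of
$((R^\eps)^ku)_{k\in\NN}$, that is, the last point of the limit cycle of
$u$. Then
\begin{equation}
\label{e:Q}
Q^\eps\;\text{is nonexpansive},\qquad Q^\eps\circ R^\eps=Q^\eps,
\qquad\text{and}\qquad Q^\eps=\Id\;\text{on}\;\Fix R^\eps.
\end{equation}
The first property comes from the weak lower semicontinuity of the norm,
and the other two from the definition. We now show that moving the
starting point along the flow has a vanishing effect on the limit cycle.

\begin{proposition}
\label{p:1}
Under Assumptions~\ref{h:1} and \ref{h:2}, let $y_0\in D$ and let $x$
solve \eqref{e:flow}. Then
\begin{equation}
(\forall t\in\RP)\quad
\lim_{\eps\to 0}\|Q^\eps x(t)-Q^\eps y_0\|=0.
\end{equation}
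\end{proposition}
\begin{proof}
For $u\in D$, set
$\varphi(u)=\varlimsup_{\eps\to 0}\|Q^\eps u-Q^\eps y_0\|\leq\|u-y_0\|$.
Let $u$ and $v$ be in $D$, let $h\in\RP$, and set
$k=\lfloor h/(m\eps)\rfloor$. By \eqref{e:Q} and \eqref{e:second},
\[
\|Q^\eps v-Q^\eps u\|=\|Q^\eps v-Q^\eps(R^\eps)^ku\|
\leq\|v-(R^\eps)^ku\|\leq\|v-u+km\eps Au\|+h^2\mu(u).
\]
Since $km\eps\to h$ as $\eps\to 0$, we obtain
\begin{equation}
\label{e:key}
|\varphi(v)-\varphi(u)|\leq\|v-u+hAu\|+h^2\mu(u).
\end{equation}
Taking $h=0$ shows that $\varphi$ is continuous. Taking $u=x(s)$,
$v=x(t)$, and $h=t-s$, where $0<s<t$, gives
\[
|\varphi(x(t))-\varphi(x(s))|
\leq\|x(t)-x(s)-(t-s)x'(s)\|+(t-s)^2\mu(x(s)).
\]
As $x$ is $C^1$, the right-hand side is $o(t-s)$ both when
$t\downarrow s$ and when $s\uparrow t$. Thus $(\varphi\circ x)'=0$ on
$\RPP$, and $\varphi\circ x\equiv\varphi(y_0)=0$.
\end{proof}

Taking an upper limit of discrete solutions and showing that it obeys
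the limiting equation is in the spirit of the method of Barles and
Souganidis \cite{BS}, although none of their results is needed.

\subsection{Strong convergence under a stability condition}

The next statement contains the main theorem of \cite{BCC}. It also
records that stability matters only at the limit of the flow, where it
is necessary as well as sufficient.

\begin{theorem}
\label{t:main}
Under Assumptions~\ref{h:1} and \ref{h:2}, let $y_0\in D$ and let
$(x_i^\eps)_{i\in I}$ be its limit cycle for $\eps\in\zeroeta$. Assume
that the solution to \eqref{e:flow} satisfies $x(t)\to\ox$ as
$t\to+\infty$. Then $\ox\in\Fix T$ and the following are equivalent.
\begin{enumerate}
\item
$d_{\Fix R^\eps}(\ox)\to 0$ as $\eps\to 0$.
\item
$(\forall i\in I)$ $x_i^\eps\to\ox$ as $\eps\to 0$.
\end{enumerate}
In particular, \eqref{e:stab} implies \textup{(ii)}.
\end{theorem}
\begin{proof}
Letting $t\to+\infty$ in $x(t)-x(t+1)=\int_t^{t+1}Ax(s)\,ds$ gives
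$A\ox=0$. Since $x_m^\eps\in\Fix R^\eps$, (ii) implies (i). Now assume
(i). For $t\in\RP$ and $z\in\Fix R^\eps$, \eqref{e:Q} gives
$\|Q^\eps x(t)-z\|\leq\|x(t)-z\|$, whence
\begin{equation}
\label{e:end}
\|Q^\eps y_0-\ox\|\leq
\|Q^\eps y_0-Q^\eps x(t)\|+\|x(t)-\ox\|+2\|z-\ox\|.
\end{equation}
Take the infimum over $z$, let $\eps\to 0$ using
Proposition~\ref{p:1}, and then let $t\to+\infty$. This yields
$x_m^\eps=Q^\eps y_0\to\ox$. By \eqref{e:cycle} and the continuity of
the operators $A_i$, the points $x_1^\eps,\ldots,x_{m-1}^\eps$ converge
in turn to $\ox$.
\end{proof}

The comparison with a nearby fixed point of $R^\eps$ in \eqref{e:end} is
borrowed from \cite{BCC}. What has been removed is the convergence of
the discrete trajectories to the flow \cite[Proposition~3.3]{BCC},
together with the interpolation, the bounds uniform in time, and the
differential inequality behind it. The monotonicity of $A$ is not used
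either, and this has the following consequence.

\begin{remark}
Let $\HH$ be any Banach space and drop Assumption~\ref{h:2}. Suppose
that $x(t)\to\ox$ and $d_{\Fix R^\eps}(\ox)\to 0$. For $\eps$ small, the
function
$q^\eps\colon u\mapsto\varlimsup_{k\to+\infty}\|(R^\eps)^ku-\ox\|$ is
finite and $1$-Lipschitz on $D$, and $q^\eps\circ R^\eps=q^\eps$. These
are the only properties of $Q^\eps$ used in Proposition~\ref{p:1}, so
$q^\eps(x(t))-q^\eps(y_0)\to 0$ for every $t$. Since
$q^\eps(x(t))\leq\|x(t)-\ox\|+2d_{\Fix R^\eps}(\ox)$, we conclude that
\begin{equation}
\lim_{\eps\to 0}\;\varlimsup_{k\to+\infty}\|(R^\eps)^ky_0-\ox\|=0,
\end{equation}
whether or not the iterates have weak limits.
\end{remark}

For completeness we recall how De Pierro's conjecture for two sets in a
Euclidean space follows. The deduction is that of
\cite[Corollary~3.5]{BCC}.

\begin{corollary}
Let $D=\HH$ be finite-dimensional, let $m=2$, and let $T_1$ and $T_2$ be
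projectors onto nonempty closed convex sets for which $\Phi$ has a
minimizer. Then, for every $y_0\in\HH$, the solution to \eqref{e:flow}
converges to a minimizer $\ox$ of $\Phi$, and both points of the limit
cycle of $y_0$ tend to $\ox$ as $\eps\to 0$.
\end{corollary}
\begin{proof}
Every $z\in\Fix T$ is the midpoint of $a=T_1z$ and $b=T_2z$, so that
$T_1\equiv a$ and $T_2\equiv b$ on the segment $[a,b]$. Substitution
then shows that $((1-\eps)a+b)/(2-\eps)$ is fixed by $R^\eps$. This
point lies in $[a,b]$ and tends to $z$, which gives Assumption~\ref{h:2}
and \eqref{e:stab}. The gradient flow of a continuous convex function
with a minimizer converges weakly to a minimizer \cite[Theorem~4]{Bru}.
Here the convergence is strong, and Theorem~\ref{t:main} applies.
\end{proof}

\subsection{Rate of convergence in the locally strongly monotone case}

In \cite[Theorem~3.7]{BCC} this case is reduced to the main theorem by
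constructing invariant balls and proving that the flow converges.
Estimate \eqref{e:rate} settles it directly and provides a rate.

\begin{theorem}
\label{t:3}
Under Assumptions~\ref{h:1} and \ref{h:2}, suppose that $\ox\in\Fix T$,
$\alpha\in\RPP$, and $\delta\in\RPP$ satisfy
\begin{equation}
\label{e:mon}
(\forall w\in D\cap B(\ox;\delta))\quad
\scal{w-\ox}{Aw}\geq\alpha\|w-\ox\|^2.
\end{equation}
Let $y_0\in D$ and let $(x_i^\eps)_{i\in I}$ be its limit cycle for
$\eps\in\zeroeta$. Then $(\forall i\in I)$ $\|x_i^\eps-\ox\|=O(\eps)$ as
$\eps\to 0$.
\end{theorem}
\begin{proof}
Given $u\in D\smallsetminus\{\ox\}$, set $e=(u-\ox)/\|u-\ox\|$,
$r=\min\{\|u-\ox\|,\delta\}$, and $w=\ox+re\in D\cap B(\ox;\delta)$.
Either $u=w$, or $u-w$ is a positive multiple of $e$. Hence the
monotonicity of $A$ and \eqref{e:mon} give
\begin{equation}
\label{e:bound}
\|Au\|\geq\scal{e}{Au}\geq\scal{e}{Aw}
\geq\alpha\min\{\|u-\ox\|,\delta\}.
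\end{equation}
By \eqref{e:Q}, $\|x_m^\eps-z^\eps\|\leq\|y_0-z^\eps\|$. Thus
$(x_m^\eps)_{\eps\in\zeroeta}$ is bounded and \eqref{e:rate} holds. As
soon as $\gamma\eps<\alpha\delta$, \eqref{e:bound} forces
$\|x_m^\eps-\ox\|\leq\gamma\eps/\alpha$, and then $(\forall i\in I)$
$\|x_i^\eps-\ox\|\leq(1+1/\alpha)\gamma\eps$.
\end{proof}

The applications to cylinders and affine subspaces in
\cite[Corollary~3.9 and Theorem~3.11]{BCC} are derived there from the
results reproved above as Theorems~\ref{t:1} and \ref{t:3}. We do not
repeat those derivations.

\end{document}
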